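\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{How to Hunt a Rabbit on a Grid: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramovskaya, Fomin, Golovach and Pilipczuk proved that exactly
$\lfloor \frac{\min\{n,m\}}{2}\rfloor+1$ hunters are needed to shoot an invisible
rabbit on an $(n\times m)$-grid. We give a short self-contained proof of this
theorem, in which the shifting arguments behind the lower bound are replaced by a
count of $2\times 2$ blocks.
\end{abstract}

\section{Introduction}

A rabbit hides under one of the squares of a chessboard. Four hunters fire together,
each at a square of his choice. If they all miss, the rabbit moves unseen to a square
that shares a side with its current one, and the hunters fire again. Can they be sure
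of hitting it eventually?

They cannot, because any $16$ squares of one color border on at least $20$ squares of
the other color. If the rabbit could be under any of $20$ squares of one color, then a
volley spares $16$ of them, and after the jump there are $20$ possibilities again.
The only difficulty is to justify the claim about $16$ squares. We will see that this
becomes easy once the board is cut into $2\times 2$ blocks.

The same game, known as Hunters \& Rabbit, can be played on any graph $G$. The hunters
fire at arbitrary vertices, and the rabbit has to cross an edge after every volley.
The size of the smallest team that is certain to hit the rabbit is the
\emph{hunter number} $h(G)$.

\paragraph{Related work}
The game with a single hunter was solved by Britnell and Wildon~\cite{BW} and by
Haslegrave~\cite{Has}. Abramovskaya, Fomin, Golovach and Pilipczuk~\cite{AFGP}
introduced the hunter number and determined it for grids. Their lower bound comes from
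an exact isoperimetric theorem for subsets of one color class of a square grid. That
theorem is proved through five lemmas, which bring a set to an extremal shape by
shifting it along both families of diagonals, then along rows, and finally by moving
single vertices. Bolkema and Groothuis~\cite{BG} generalized this approach to graphs
with nested isoperimetric minimizers and solved the game on hypercubes. They recover
the formula for grids, but rely on~\cite{AFGP} for the isoperimetric input. The bounds
for trees given in~\cite{AFGP}, which we do not discuss here, were improved by Gruslys
and M\'eroueh~\cite{GM}.

Bernshteyn and Lee~\cite{BL} studied the variant in which the fugitive may stay in
place, and showed that for $n,m\geq 2$ an $(n\times m)$-grid then requires
$\min\{n,m\}+1$ searchers. Colors play no role in that variant, and the lower bound
depends only on the ordinary vertex boundary.

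\paragraph{Our contribution and organization of the paper}
We give a new proof of the grid theorem of~\cite{AFGP}, for all $n$ and $m$.
Section~\ref{sec:defs} fixes the terminology, Section~\ref{sec:grid} contains the
proof, and Section~\ref{sec:concl} raises two questions.

The new step is Lemma~\ref{lem:blocks}. It uses $2\times 2$ blocks to turn a
monochromatic set with few neighbors into an ordinary small separator in a grid of
half the side length. No shifting is needed, and extremal sets do not have to be
identified.

The other ingredients have precedents, although we prove all of them here. The bound on
separators in Lemma~\ref{lem:sep} is a case of the classical vertex-isoperimetric
inequality for grids; see Bollob\'as and Leader~\cite{BoL}. Our proof of it by an
injection is close to a double count in~\cite[Section~3]{BL}. The hunters' strategy is
the sliding window of~\cite[Section~3]{BL} with every second shot left out. Playing a
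strategy twice to deal with both colors, and deriving the lower bound by counting the
possible positions of the rabbit, are ideas from~\cite{AFGP}.

\section{Definitions and preliminaries}\label{sec:defs}

All graphs are finite and simple. For a set $Q$ of vertices, $N(Q)$ is the set of
vertices that have a neighbor in $Q$. The vertices of the \emph{$(n\times m)$-grid}
are the pairs $(x,y)\in\{1,\ldots,n\}\times\{1,\ldots,m\}$, and its edges join the
pairs at Euclidean distance~$1$. We color $(x,y)$ \emph{black} if $x+y$ is even and
\emph{white} otherwise, so adjacent vertices have different colors.

A \emph{strategy} for $k$ hunters is a sequence $(H_1,H_2,\ldots)$ of sets of at most
$k$ vertices, where $H_t$ is the set of targets in round $t$. An \emph{escape} is an
infinite walk $r_1,r_2,\ldots$ with $r_t\notin H_t$ for all $t$, and a strategy is
\emph{winning} if it admits no escape. Then $h(G)$ is the least $k\geq 1$ for which
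$k$ hunters have a winning strategy. (The condition $k\geq 1$ matters only if $G$ has
no edges.) An escape within a subgraph $G'$ of $G$ is also an escape in $G$, so
$h(G')\leq h(G)$.

\begin{proposition}\label{prop:escape}
Given a strategy $(H_1,H_2,\ldots)$ and a set $R_1$ of vertices, let
$R_{t+1}=N(R_t\setminus H_t)$ for $t\geq 1$. If all the sets $R_t$ are nonempty, then
the strategy is not winning.
\end{proposition}

\begin{proof}
Going backwards from a vertex of $R_{t+1}$, we find a walk $r_1,\ldots,r_t$ with
$r_i\in R_i\setminus H_i$ for all $i\leq t$. As $t$ is arbitrary and the graph is
finite, K\H{o}nig's infinity lemma gives an escape.
\end{proof}

\section{Hunting on a grid}\label{sec:grid}

\subsection{Two isoperimetric properties of grids}

We first show that a small separator cuts off only a small part of a square grid.

\begin{lemma}\label{lem:sep}
Let the vertices of the $(k\times k)$-grid be partitioned into possibly empty sets
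$A$, $B$ and $S$, with no edge between $A$ and $B$. If $|S|<k$, then
$\min\{|A|,|B|\}\leq\binom{|S|}{2}$.
\end{lemma}

\begin{proof}
Since $|S|<k$, some column $x=a$ and some row $y=b$ avoid $S$. Their union is
connected, so it lies within $A$ or within $B$, say within $B$.

Let $(x,y)\in A$. Walking from $(x,y)$ straight to that column, we meet a vertex
$(x',y)\in S$ with $x'$ strictly between $x$ and $a$. Walking straight to that row, we
meet a vertex $(x,y')\in S$ with $y'$ strictly between $y$ and $b$. The unordered pair
$\{(x',y),(x,y')\}$ determines $(x,y)$: of the two first coordinates, $x$ is the one
farther from $a$, and of the two second coordinates, $y$ is the one farther from $b$.
Hence $A$ injects into the family of two-element subsets of~$S$.
\end{proof}

Now we pass to sets of one color.

\begin{lemma}\label{lem:blocks}
Let $Q$ be a set of vertices of the same color in the $(2k\times 2k)$-grid. If
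$(k-1)^2<|Q|<k^2+k$, then $|N(Q)|\geq |Q|+k$.
\end{lemma}

\begin{proof}
Cut the grid into the \emph{blocks} $\{2i-1,2i\}\times\{2j-1,2j\}$, and regard them as
the vertices $(i,j)$ of a $(k\times k)$-grid (see Fig.~\ref{fig:blocks}). Every block
$C$ is a $4$-cycle, so if $C$ meets $Q$, then both of its vertices of the other color
belong to $N(Q)$. Therefore, the pair $(|C\cap Q|,|C\cap N(Q)|)$ is one of the
following:
\begin{itemize}
\item $(0,0)$, and we call $C$ \emph{empty};
\item $(2,2)$, and we call $C$ \emph{full};
\item $(0,1)$, $(0,2)$ or $(1,2)$, and we call $C$ \emph{gaining}.
\end{itemize}
Let $e$, $f$ and $s$ be the numbers of empty, full and gaining blocks, respectively.
Summing over the blocks gives $|N(Q)|\geq |Q|+s$, so it is enough to show that
$s\geq k$.

Suppose that $s\leq k-1$. A full block has a vertex of $Q$ on each of its four sides,
so every block adjacent to it meets $N(Q)$ and is not empty. Thus the gaining blocks
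separate the full blocks from the empty ones, and Lemma~\ref{lem:sep} yields
$f\leq\binom{s}{2}$ or $e\leq\binom{s}{2}$. In the first case
\[
|Q|\leq 2f+s\leq s^2\leq (k-1)^2,
\]
and in the second case
\[
|Q|\geq 2f=2(k^2-e-s)\geq 2k^2-s(s+1)\geq k^2+k.
\]
Both contradict the assumption on $|Q|$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\foreach \x/\y in {1/5,3/3,5/1}
  {\fill[gray!25] (\x-0.35,\y-0.35) rectangle (\x+1.35,\y+1.35);}
\foreach \z in {1,...,6}
  {\draw[gray] (1,\z)--(6,\z); \draw[gray] (\z,1)--(\z,6);}
\foreach \x in {1,3,5}{\foreach \y in {1,3,5}
  {\draw (\x-0.35,\y-0.35) rectangle (\x+1.35,\y+1.35);}}
\foreach \x/\y in {1/1,3/1,2/2,1/3,5/1,4/2,3/3,2/4,1/5}
  {\fill (\x,\y) circle (0.16);}
\foreach \x/\y in {2/1,1/2,4/1,3/2,2/3,1/4,6/1,5/2,4/3,3/4,2/5,1/6}
  {\draw[fill=white] (\x,\y) circle (0.16);}
\end{tikzpicture}
\caption{A set $Q$ (solid dots) and $N(Q)$ (hollow dots) for $k=3$. The shaded blocks
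are gaining, those below them are full, and those above them are empty.}
\label{fig:blocks}
\end{figure}

For $k\geq 2$, the case $|Q|=k^2-k$ of Lemma~\ref{lem:blocks} is the inequality that
is deduced in~\cite{AFGP} from the exact isoperimetric theorem. We use $|Q|=k^2$
instead, which covers $k=1$ as well.

\subsection{Computing the hunter number}

\begin{theorem}[Abramovskaya, Fomin, Golovach and Pilipczuk~\cite{AFGP}]
For all positive integers $n$ and $m$, the hunter number of the $(n\times m)$-grid is
$\lfloor \frac{\min\{n,m\}}{2}\rfloor+1$.
\end{theorem}

\begin{proof}
Assume that $n\leq m$ and let $k=\lfloor n/2\rfloor$, so that $2k\leq n\leq 2k+1$.

\medskip\noindent
\emph{Upper bound.}
Give the vertex $(x,y)$ the label $\lambda(x,y)=x+(2k+1)y$. The labels are distinct
positive integers, and the labels of adjacent vertices differ by $1$ or by $2k+1$. In
particular, every jump changes the parity of the rabbit's label. Fix an odd number $L$
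larger than all labels. A \emph{sweep} consists of $L$ rounds, in the $t$-th of which
$k+1$ hunters fire at the vertices labeled
\[
t,\ t+2,\ \ldots,\ t+2k,
\]
ignoring the numbers that are not labels.

Suppose that a rabbit starts at an odd label and survives a sweep along the walk
$r_1,r_2,\ldots$. Then $\lambda(r_t)\equiv t\pmod 2$, and we claim that
$\lambda(r_t)\geq t$ for all $t\leq L$. This is true for $t=1$. If it is true for $t$,
then $\lambda(r_t)\geq t+2k+2$ because the rabbit is not hit in round $t$, and so
$\lambda(r_{t+1})\geq t+1$. For $t=L$ the claim contradicts the choice of $L$. Hence a
sweep hits every rabbit that starts at an odd label. Any other rabbit that survives is
at an odd label after its $L$ jumps, and a second sweep hits it. Thus $k+1$ hunters
win.

\medskip\noindent
\emph{Lower bound.}
There is nothing to prove for $k=0$. For $k\geq 1$, it suffices to show that no
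strategy $(H_1,H_2,\ldots)$ for $k$ hunters is winning on the $(2k\times 2k)$-grid,
which is a subgraph of our grid. Let $R_1$ be the set of its black vertices and let
$R_{t+1}=N(R_t\setminus H_t)$. Every set $R_t$ is monochromatic, and
$|R_1|=2k^2\geq k^2+k$. If $|R_t|\geq k^2+k$, then $R_t\setminus H_t$ contains a set
$Q$ of exactly $k^2$ vertices, and Lemma~\ref{lem:blocks} gives
\[
|R_{t+1}|\geq |N(Q)|\geq k^2+k.
\]
So no set $R_t$ is empty, and by Proposition~\ref{prop:escape} the strategy is not
winning.
\end{proof}

\section{Conclusions}\label{sec:concl}

The proof suggests two questions about the reach of the method.
\begin{itemize}
\item Cylinders and tori with even side lengths can also be cut into $2\times 2$
blocks, and the gaining blocks still separate the full ones from the empty ones. Does
this give their hunter numbers exactly?
\item We used the fact that a $2\times 2$ block is a complete bipartite graph, which
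fails for a $2\times 2\times 2$ block. Is there a comparable reduction for grids of
higher dimension?
\end{itemize}

\end{document}
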